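\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mg}{\mathrm{mg}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{An Upper Limit on the Josephson Effect in Unconventional Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this letter we prove that a clean junction with midgap states on both sides
sets an upper limit on the Josephson effect. Among all Bogoliubov-de Gennes
junctions with given normal-state transmission eigenvalues and given bounds
$\Delta_1,\Delta_2$ on the pair potentials, it has the largest coupling energy
and the largest amplitude of every harmonic of the current. This holds at every
temperature and coupling strength, for any band structure, pairing symmetry,
disorder and magnetic field, without a quasiclassical approximation. The
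critical current obeys $I_cR\le\pi\Delta_1\Delta_2/4ek_BT$ with an optimal
constant, so the $1/T$ law obtained by Datta and Samanta~\cite{DS} in the
tunneling limit is a ceiling for all junctions. We also bound the value at which
$I_c$ saturates as $T\to0$. This bound is optimal for planar junctions of the
kind they considered, and optimal within a factor of $3.5$ in general.
\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{intro}

Josephson currents are among the main experimental probes of unconventional
pairing~\cite{Harlingen}, and their size need not be close to the
Ambegaokar-Baratoff value~\cite{AB}. Datta and Samanta~\cite{DS} expressed the
tunneling-limit current through the pair correlation functions at the two
surfaces, and deduced that midgap states~\cite{Hu} make it grow as $1/T$. The
same anomaly was found in refs~\onlinecite{TK,BBR}. Such formulas are evaluated
one junction at a time. They leave open whether some other band structure,
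order parameter or arrangement of impurities could do better than a midgap
peak. In this paper we answer that question, to all orders in the coupling.

We take any finite set of orbitals (spin included), divided into sides 1 and 2,
with the Bogoliubov-de Gennes Hamiltonian
\begin{equation}
H(\phi)=\begin{pmatrix}
h & e^{i\phi}\hat\Delta_1+\hat\Delta_2\\
e^{-i\phi}\hat\Delta_1^\dagger+\hat\Delta_2^\dagger & -h^*
\end{pmatrix},
\qquad \|\hat\Delta_j\|\le\Delta_j .
\label{eq:BdG}
\end{equation}
Here $h$ is an arbitrary Hermitian matrix, which includes the barrier and the
coupling between the sides. The pair potential $\hat\Delta_j$ is an arbitrary
antisymmetric matrix acting within side $j$, and $\Delta_j>0$ bounds its
operator norm. For a uniform one-band electrode we may take
$\Delta_j=\max_{\mathbf k}|\Delta(\mathbf k)|$. With $k_B=1$, the free energy
and the current are
\begin{equation}
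F(\phi)=-T\sum_\omega\ln|\cD|+{\rm const},\qquad
\cD=\det\Big(1+\frac{iH(\phi)}{\omega}\Big),\qquad
I=\frac{2e}{\hbar}\frac{dF}{d\phi},
\label{eq:F}
\end{equation}
where $\sum_\omega$ runs over the positive Matsubara energies
$\pi T,3\pi T,\dots$. We write
$I=\sum_{m\ge1}I^{(m)}\sin(m\phi+\delta_m)$ with $I^{(m)}\ge0$, and
$I_c=\max_\phi|I|$.

The only other input is the normal-state transmission. Let
$\Omega_j=(\omega^2+\Delta_j^2)^{1/2}$, and let $\hat\Omega$ equal $\Omega_j$ on
side $j$. We define $1\ge\tau_1(\omega)\ge\tau_2(\omega)\ge\dots\ge0$ as the
eigenvalues of $s_{21}^\dagger s_{21}$, where
\begin{equation}
s_{21}=2\sqrt{\Omega_1\Omega_2}\;\big[(\hat\Omega+ih)^{-1}\big]_{21}.
\label{eq:tau}
\end{equation}
This is the Fermi-level transmission matrix of the normal junction when the
orbitals on side $j$ are given a level width $\Omega_j$ by a reservoir on that
side. The corresponding Landauer conductance is
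\begin{equation}
R^{-1}=\frac{e^2}{2\pi\hbar}\sum_\omega\frac{8T^2}{\omega^2}\sum_n\tau_n(\omega),
\label{eq:R}
\end{equation}
in which the weights $8T^2/\omega^2$ add up to one. For a single weak bond $M$,
eq~\ref{eq:tau} gives the familiar $\tau=4\pi^2|M|^2\rho_1\rho_2$, with each
surface density of states $\rho_j$ averaged over a width $\Omega_j$. Thus $R$ is
the usual normal resistance when normal transport does not vary on the energy
scales $\Delta_j$ and $T$. The results below do not depend on that condition. We
write $1\ge\bar\tau_1\ge\bar\tau_2\ge\dots$ for any numbers such that
$\tau_n(\omega)\le\bar\tau_n$ for all real $\omega>0$.

We compare $F$ with the free energy of an ideal midgap junction that has the same
$\tau_n$:
\begin{equation}
F_\mg(\phi)=-T\sum_\omega\sum_n\ln d_n(\phi),\qquad
d_n(\phi)=1+\frac{\tau_n(\omega)}{2\omega^2}
\big(\Omega_1\Omega_2-\omega^2+\Delta_1\Delta_2\cos\phi\big).
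\label{eq:Fmg}
\end{equation}
For $\Delta_1=\Delta_2=\Delta$ and constant $\tau_n$, its current is the known
result for $45^\circ$ d-wave and for $p_x$-wave junctions~\cite{TK,RB,KSY},
\begin{equation}
I_\mg(\phi)=\frac{e\Delta}{2\hbar}\sum_n\sqrt{\tau_n}\,\sin\frac\phi2\,
\tanh\frac{\Delta\sqrt{\tau_n}\cos(\phi/2)}{2T}.
\label{eq:Img}
\end{equation}

\medskip
\noindent\textbf{Theorem.} \emph{The following hold for every Hamiltonian of the
form of eq~\ref{eq:BdG} and every $T>0$.}

\noindent(a) \emph{Every harmonic, and the coupling energy, is at most that of
the midgap junction:}
\begin{equation}
I^{(m)}\le I^{(m)}_\mg\quad(m=1,2,\dots),\qquad
\max F-\min F\le F_\mg(\pi)-F_\mg(0).
\label{eq:a}
\end{equation}
(b) \emph{The critical current satisfies}
\begin{equation}
I_cR\le\frac{\pi\Delta_1\Delta_2}{4eT}.
\label{eq:b}
\end{equation}
(c) \emph{Suppose that $H$ separates into channels, each with an electron block
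$h$, a hole block $-h$, Hermitian $\hat\Delta_1$ and $\hat\Delta_2$, and a
coupling $h_{21}$ of rank at most one. Then $I$ is odd in $\phi$ and}
\begin{equation}
-I_\mg(\pi-\phi)\le I(\phi)\le I_\mg(\phi)\quad(0\le\phi\le\pi),
\qquad\text{so that}\quad I_c\le\max_\phi I_\mg .
\label{eq:c}
\end{equation}
(d) \emph{Without the assumption in (c), and with $\Delta_1=\Delta_2=\Delta$,}
\begin{equation}
I_c\le\Big(2+\tfrac32\,\bar\tau_1^{1/3}\Big)\frac{e\Delta}{2\hbar}
\sum_n\sqrt{\bar\tau_n}.
\label{eq:d}
\end{equation}
\emph{The bounds in (a), (b) and (c) cannot be improved.}
\medskip

The assumption in (c) holds for the planar model of ref~\onlinecite{DS}, with one
channel for each spin and transverse wave vector, at all misorientation angles
and for any real profile of the pair potential. No constant in the theorem
depends on the number of orbitals, so the electrodes may be arbitrarily large.

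Let us relate this to earlier work. Formulas valid beyond the tunneling limit
are available for anisotropic pairing~\cite{TK,RB,Asano}, and particular models
of roughness and impurities have been found to weaken the midgap
anomaly~\cite{BBR,Poenicke}. For s-wave pairing, Beenakker~\cite{Beenakker}
expressed the current of a short junction through its transmission eigenvalues.
Akhmerov~\cite{Akhmerov} has recently extended that representation to any
length, using effective transmissions that depend on $\omega$ and on the pair
potential, and has derived bounds on the nonlinearity of $F$ at $\phi=0$. Both
representations require time-reversal symmetry and a pair potential of one sign.
For general pairing the $\tau_n$ no longer determine the current, and the theorem
gives the inequalities that remain. Eq~\ref{eq:Img} is old. To our knowledge,
its extremal property is new.

\section{QUALITATIVE DISCUSSION}
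\label{discuss}

A heuristic reason for eq~\ref{eq:b}, which we do not use in the proof, comes
from the tunneling formula of ref~\onlinecite{DS}. For one channel it has the
form
\[
I_cR=\frac{2\pi T}{e}\sum_\omega f_1f_2 ,
\]
where $f_j$ is the surface pair correlation function in units of $\pi\rho_j$. An
s-wave surface has $f=\Delta/\Omega$. A midgap state gives a pole at $\omega=0$,
with a residue proportional to its weight at the surface. A pair potential of
size $\Delta$ should not be able to confine a state to less than
$\hbar v_F/\Delta$, which suggests $|f|\le\Delta/\omega$. Setting
$f_j=\Delta_j/\omega$ gives the right side of eq~\ref{eq:b}.

This argument ignores mixing between channels, and its expansion parameter
$\tau\Delta_1\Delta_2/T^2$ diverges at low temperature. In section~\ref{general}
we work instead with the zeros of $\cD$ as a function of complex $\phi$. A large
current requires zeros near the real axis, and we show that those of the midgap
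junction are the nearest possible. The same zeros control the departure from a
sinusoidal current. We will find
\begin{equation}
\big|I-I^{(1)}\sin(\phi+\delta_1)\big|\le
\frac{e\,\Delta_1^2\Delta_2^2}{384\,\hbar T^3}\sum_n\bar\tau_n^2 .
\label{eq:rem}
\end{equation}
For constant $\tau_n$, the higher harmonics of any junction are therefore
negligible on the scale set by eq~\ref{eq:b} once
$T^2\gg\tau_1\Delta_1\Delta_2$.

As $T\to0$, the maximum of eq~\ref{eq:Img} tends to
$(e\Delta/2\hbar)\sum_n\sqrt{\tau_n}$. By eq~\ref{eq:d}, no junction exceeds this
by more than a factor of $3.5$, and the factor tends to $2$ in the tunneling
limit. Some such factor is needed. For a transparent contact between electrodes
with pair momentum $2q$, eq~12 of ref~\onlinecite{Davydova} gives a current of
$(1-u^2)^{1/2}+2u/\pi$ times the midgap value, where $u=\hbar qv_F/\Delta$. This
reaches $(1+4/\pi^2)^{1/2}\approx1.19$. Hence the assumption in (c) cannot simply
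be dropped, although (a) and (b) need no assumption.

\section{TIGHT-BINDING RESULTS}
\label{chain}

We first exhibit junctions that reach the limit. Let each side be a chain with an
even number $N$ of sites, with
\begin{equation}
h=-2t\cos k_xa,\qquad \hat\Delta_j=\Delta_j\sin k_xa ,
\label{eq:chain}
\end{equation}
and join the end sites by a hopping $M=\kappa t$ with $0<\kappa\le1$. This is
Kitaev's chain~\cite{Kitaev}. It is also a half-filled channel of the model of
ref~\onlinecite{DS} at a misorientation of $45^\circ$. We let $N\to\infty$ and
then $t\to\infty$.

Let $\sigma_{1,2,3}$ be the Pauli matrices in electron-hole space. In the
eigenbasis of $\sigma_2$, the Hamiltonian $H_j$ of an isolated side splits into
two chains whose hoppings alternate between $t\pm\Delta_j/2$. The end-site values
$g_\pm>0$ of $(\omega+iH_j)^{-1}$ on these chains satisfy
\[
\omega g_\pm+(t\mp\Delta_j/2)^2g_+g_-=1 .
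\]
Subtracting gives $\omega(g_+-g_-)=2t\Delta_jg_+g_-$. Hence $g_-\le g_+$, and the
equation for $g_-$ gives $tg_-\le1$ and then $t^2g_+g_-\to1$. It follows that
$tg_\pm\to(\Omega_j\pm\Delta_j)/\omega$. The two electrodes extend in opposite
directions, so their $2\times2$ surface Green functions obey
\[
tg_1\to(\Omega_1+\Delta_1\sigma_2)/\omega,\qquad
tg_2\to(\Omega_2-\Delta_2\sigma_2)/\omega,
\]
up to a common sign of $\sigma_2$. Eliminating the interior sites, we find that
the $\phi$-dependent factor of $\cD$ is
\begin{equation}
\det\big(1+M^2e^{i\phi\sigma_3/2}g_1e^{-i\phi\sigma_3/2}\sigma_3g_2\sigma_3\big)
\;\to\;1+\kappa^4+2\kappa^2\,
\frac{\Omega_1\Omega_2+\Delta_1\Delta_2\cos\phi}{\omega^2}.
\label{eq:chaindet}
\end{equation}
The right side is $(1+\kappa^2)^2d(\phi)$, with $d$ evaluated at the transmission
$\bar\tau=4\kappa^2/(1+\kappa^2)^2$.

In the normal state, eq~\ref{eq:tau} gives $\tau(\omega)=4\gamma/(1+\gamma)^2$
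with $\gamma=M^2g^0_1g^0_2$. Here $g^0_j$ is the end-site value of
$(\Omega_j+ih)^{-1}$ on the isolated side $j$. It is the $N$th iterate of the
decreasing map $g\mapsto1/(\Omega_j+t^2g)$, started at $0$. For even $N$ it lies
below the fixed point $[(\Omega_j^2+4t^2)^{1/2}-\Omega_j]/2t^2<1/t$, to which it
converges. So $\tau(\omega)\le\bar\tau$ for all $\omega$, and
$\tau(\omega)\to\bar\tau$.

The Matsubara terms of the current are bounded by a multiple of $\omega^{-2}$,
independently of $N$ and $t$ (eq~\ref{eq:term} below). Therefore $I\to I_\mg$
uniformly in $\phi$. Chains in parallel realize any list $\bar\tau_n$, and
reversing the sign of $\hat\Delta_1$ gives the lower curve in eq~\ref{eq:c}. This
shows that (a) and (c) are optimal. As $\bar\tau\to0$ we have
$I_\mg/\bar\tau\to e\Delta_1\Delta_2\sin\phi/8\hbar T$, while
$R^{-1}=e^2\bar\tau/2\pi\hbar$. So (b) is optimal too.

\section{GENERALIZATION}
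\label{general}

We now turn to an arbitrary junction and prove the bounds. In subsections A to C,
$\omega$ is any positive number, and $\propto$ means equality up to a nonzero
factor that does not depend on $\phi$. A contraction is a matrix of norm at most
one.

By adding decoupled orbitals we give both sides the same number $N$ of orbitals.
Write $H(\phi)=H_0+VDV^{-1}$, where $H_0=h\oplus(-h^*)$ and $D$ is the pairing
term at $\phi=0$. The matrix $V$ multiplies electrons on side 1 by
$w=e^{i\phi/2}$, multiplies holes on side 1 by $1/w$, and leaves side 2 alone.
Note that $\cD$ is a Laurent polynomial in $z=w^2$.

\subsection{An exact scattering determinant}

Put $\tilde H=\hat\Omega^{-1/2}H_0\hat\Omega^{-1/2}$ and
$\Lambda=\hat\Omega^{-1}(\omega+iD)$. Since $D$ commutes with $\hat\Omega$, we
have $\cD\propto\det(V\Lambda V^{-1}+i\tilde H)$. Define the Cayley transforms
\[
S=\frac{1-i\tilde H}{1+i\tilde H}
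=2\hat\Omega^{1/2}(\hat\Omega+iH_0)^{-1}\hat\Omega^{1/2}-1,
\qquad S_A=\frac{1-\Lambda}{1+\Lambda}.
\]
The identity $(1+i\tilde H)(1-SS_A)(1+\Lambda)=2(\Lambda+i\tilde H)$, applied
with $V\Lambda V^{-1}$ in place of $\Lambda$, gives
\begin{equation}
\cD\propto\det(1-S\,VS_AV^{-1}).
\label{eq:SA}
\end{equation}
This has the form of the determinants of refs~\onlinecite{Beenakker,BB}.
Ref~\onlinecite{Akhmerov} obtains a related exact determinant from virtual leads,
with a subunitary matrix that depends on the pair potential. What we need here is
that $S$ is unitary and knows about the pairing only through the numbers
$\Delta_j$. Indeed $S=s\oplus s^*$, and the transmission block of $s$ is
eq~\ref{eq:tau}.

The matrix $S_A$ is normal and does not mix the sides. Its eigenvalues on side
$j$ have squared moduli
$[(\Omega_j-\omega)^2+\delta^2]/[(\Omega_j+\omega)^2+\delta^2]$, where $\delta$
is an eigenvalue of $D$ on that side. This expression increases with
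$\delta^2\le\Delta_j^2$. The norm of $S_A$ on side $j$ is therefore at most
\begin{equation}
\alpha_j=\frac{\Delta_j}{\Omega_j+\omega}<1,\qquad\text{for which}\quad
\frac{1+\alpha_j^2}{1-\alpha_j^2}=\frac{\Omega_j}{\omega},\quad
\frac{2\alpha_j}{1-\alpha_j^2}=\frac{\Delta_j}{\omega}.
\label{eq:alpha}
\end{equation}

\subsection{Removing normal reflection}

The polar (cosine-sine) decomposition of a unitary matrix~\cite{Bhatia}, applied
to $s$ and $s^*$, gives $S=US_0U'$. The unitary matrices $U,U'$ mix neither the
sides nor electrons with holes, so they commute with $V$. The matrix $S_0$ is the
direct sum, over $n=1,\dots,N$ and over electrons and holes, of the blocks
\[
\begin{pmatrix}\sqrt{1-\tau_n}&i\sqrt{\tau_n}\\ i\sqrt{\tau_n}&\sqrt{1-\tau_n}\end{pmatrix}
\]
acting on the side index. Let $\hat\alpha$ equal $\alpha_j$ on side $j$. Write
$U'S_AU=\hat\alpha^{1/2}K_0\hat\alpha^{1/2}$, so that $K_0$ is a contraction, and
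put $S_\alpha=\hat\alpha^{1/2}S_0\hat\alpha^{1/2}$. Then
$\cD\propto\det(1-S_\alpha VK_0V^{-1})$.

Next we use a standard M\"obius map of the set of contractions. Let $\beta$ be a
real diagonal matrix, to be chosen below. Put $c=\cosh\beta$, $b=\sinh\beta$ and
\[
K=(cK_0-b)(c-bK_0)^{-1}.
\]
The inverse exists because $\|c^{-1}b\|<1$. The matrix $K$ is a contraction,
since
\[
(c-bK_0)^\dagger(c-bK_0)-(cK_0-b)^\dagger(cK_0-b)=1-K_0^\dagger K_0 .
\]
Also $bK+c=(c-bK_0)^{-1}$ and $cK+b=K_0(c-bK_0)^{-1}$. Hence
\begin{equation}
(1-S_\alpha K_0)(c-bK_0)^{-1}=bK+c-S_\alpha(cK+b)=(c-S_\alpha b)(1-S'K),
\label{eq:mobius}
\end{equation}
where $S'=(c-S_\alpha b)^{-1}(S_\alpha c-b)$. Because $V$ commutes with $b$ and
$c$, the same holds with $VK_0V^{-1}$ and $VKV^{-1}$. We obtain
$\cD\propto\det(1-S'VKV^{-1})$.

The matrix $S'$ is again a direct sum of $2\times2$ blocks. It is symmetric,
because $S_\alpha$ is symmetric and
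$(S_\alpha c-b)(c-bS_\alpha)=(c-S_\alpha b)(cS_\alpha-b)$. We now choose $\beta$
so that its diagonal vanishes.

Consider one block, with transmission $\tau$ and
$\beta={\rm diag}(\beta_1,\beta_2)$. The second equality in eq~\ref{eq:mobius}
holds for every matrix $K$. Take its determinant at
$K={\rm diag}(\epsilon_1,\epsilon_2)$ with $\epsilon_j=\pm1$. This gives
\begin{align}
p_{\epsilon_1\epsilon_2}\,e^{\epsilon_1\beta_1+\epsilon_2\beta_2}
&=\det(c-S_\alpha b)\,
\big(1-\epsilon_1S'_{11}-\epsilon_2S'_{22}+\epsilon_1\epsilon_2\det S'\big),
\label{eq:corners}\\
p_{\epsilon_1\epsilon_2}
&=1-\sqrt{1-\tau}\,(\epsilon_1\alpha_1+\epsilon_2\alpha_2)
+\epsilon_1\epsilon_2\alpha_1\alpha_2 .\nonumber
\end{align}
Each $p_{\epsilon_1\epsilon_2}$ is positive, being linear in $\sqrt{1-\tau}$ and
positive at $\tau=0$ and $\tau=1$. Choose
\[
e^{2(\beta_1+\beta_2)}=p_{--}/p_{++},\qquad
e^{2(\beta_1-\beta_2)}=p_{-+}/p_{+-}.
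\]
The left side of eq~\ref{eq:corners} is then unchanged when both signs are
reversed, so $S'_{11}=S'_{22}=0$. For $x=\det S'$, eq~\ref{eq:corners} gives
$(1+x)/(1-x)>0$ and
\begin{equation}
\Big(\frac{1+x}{1-x}\Big)^2=\frac{p_{++}p_{--}}{p_{+-}p_{-+}}
=\frac{(1-\alpha_1^2)(1-\alpha_2^2)+\tau(\alpha_1+\alpha_2)^2}
{(1-\alpha_1^2)(1-\alpha_2^2)+\tau(\alpha_1-\alpha_2)^2}
=\frac{d(0)}{d(\pi)},
\label{eq:x}
\end{equation}
where the last step uses eq~\ref{eq:alpha}. Thus $0\le x<1$, $x$ increases with
$\tau$, and $x=0$ at $\tau=0$. We write $x_n$ for the value belonging to $\tau_n$.
Both $d_n(\phi)$ and $|1+x_ne^{i\phi}|^2$ are linear in $\cos\phi$, so
eq~\ref{eq:x} implies
\begin{equation}
d_n(\phi)\propto|1+x_ne^{i\phi}|^2,\qquad
\frac{4x_n}{(1-x_n)^2}=\frac{\tau_n\Delta_1\Delta_2}{\omega^2d_n(\pi)}
\le\frac{\tau_n\Delta_1\Delta_2}{\omega^2}.
\label{eq:xbound}
\end{equation}
Here $d_n(\pi)\ge1$ because $\Omega_1\Omega_2\ge\omega^2+\Delta_1\Delta_2$.

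Each block of $S'$ is now $\pm i\sqrt{x_n}\,\Pi$, where $\Pi$ exchanges the
sides. We remove the signs by conjugating with a diagonal matrix of signs, which
commutes with $V$ and keeps $K$ a contraction. Group the electrons on side 1 with
the holes on side 2 (label $+$), and the remaining components together (label
$-$). Then $V^{-1}\Pi V=\Pi\,{\rm diag}(w,1/w)$. In terms of the contraction
$L=iK\Pi$ we arrive at
\begin{equation}
\cD\propto\det\cN(w),\qquad
\cN(w)=\begin{pmatrix}1-wL_{++}Y&-w^{-1}L_{+-}Y\\
-wL_{-+}Y&1-w^{-1}L_{--}Y\end{pmatrix}.
\label{eq:normal}
\end{equation}
Here $Y$ is the $2N\times2N$ diagonal matrix in which each $\sqrt{x_n}$ appears
twice. Everything about the junction other than $\tau_n$ and $\Delta_j$ is now
contained in $L$.

\subsection{Zeros in the complex phase plane}

\noindent\textbf{Lemma.} \emph{There are nonzero numbers $\zeta_l,\zeta_l'$ of
modulus at most $x_1$ such that, for all $m\ge1$,}
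\begin{equation}
\cD\propto\prod_l(1+\zeta_lz)\prod_l(1+\zeta'_l/z),\qquad
\sum_l|\zeta_l|^m\le\sum_nx_n^m,\qquad
\sum_l|\zeta'_l|^m\le\sum_nx_n^m .
\label{eq:lemma}
\end{equation}
\emph{Each list has at most as many entries as there are nonzero $\tau_n$.}
\medskip

To prove this we factorize $\cN$ by solving a Riccati equation, a standard route
to Wiener-Hopf factorization~\cite{BGK}. For a $2N\times2N$ contraction $r$ define
\[
Z=YrY,\qquad A=(1-L_{+-}Z)^{-1}L_{++},\qquad r'=L_{-+}+L_{--}ZA .
\]
These exist because $\|Z\|\le x_1<1$. For every vector $v$, the matrix $L$ maps
$(v,ZAv)$ to $(Av,r'v)$. Since $L$ is a contraction,
\begin{equation}
A^\dagger(1-Z^\dagger Z)A\le1-r'^\dagger r' .
\label{eq:flux}
\end{equation}
In particular $r'$ is a contraction. So $r\mapsto r'$ maps a compact convex set
continuously into itself, and by Brouwer's theorem it has a fixed point $r'=r$.
At this fixed point, direct multiplication gives
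\[
\cN(w)\begin{pmatrix}1&0\\ wrY&1\end{pmatrix}
=\begin{pmatrix}1-L_{+-}Z&-w^{-1}L_{+-}Y\\ -L_{--}Z&1-w^{-1}L_{--}Y\end{pmatrix}
\begin{pmatrix}1-wAY&0\\0&1\end{pmatrix}.
\]
Therefore $\det\cN=q(1/w)\det(1-wAY)$ for a polynomial $q$.

Next we bound the eigenvalues $\lambda$ of $AY$. Let $B=1-Z^\dagger Z$ and
$Q=Yr^\dagger rY$. Then $Z^\dagger Z\le Q\le Y^2$, so $B\ge1-Q>0$.
Eq~\ref{eq:flux} gives $(AY)^\dagger B(AY)\le Y^2-Q$. For a unit vector $v$, put
$y=v^\dagger Y^2v$ and $y'=v^\dagger Qv$, so that $0\le y'\le y<1$. Then
\[
\frac{v^\dagger(AY)^\dagger B(AY)v}{v^\dagger Bv}\le\frac{y-y'}{1-y'}\le y .
\]
By the min-max principle, the ordered singular values of $B^{1/2}AYB^{-1/2}$ are
at most the corresponding ordered entries of $Y$. Weyl's
inequality~\cite{Weyl,Bhatia} states that, for any square matrix and any $p>0$,
the sum of $|\lambda|^p$ over its eigenvalues is at most the sum of the $p$th
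powers of its singular values. Hence
\begin{equation}
|\lambda|^2\le x_1,\qquad
\sum_\lambda|\lambda|^{2m}\le\Tr Y^{2m}=2\sum_nx_n^m .
\label{eq:weyl}
\end{equation}

On the circle $|w|=1$ we have $\|1-\cN\|<1$, so $\det\cN$ does not vanish there
and has winding number zero. The same is true of $\det(1-wAY)$, by
eq~\ref{eq:weyl}, and hence of $q$. By the argument principle, $q$ has no zeros in
the closed unit disk. The zeros of $\det\cN$ with $|w|>1$ are therefore the
reciprocals of the nonzero $\lambda$, with multiplicity.

Since $\cD$ is even in $w$, these $\lambda$ come in pairs $\pm\lambda$. We assign
one number $\zeta=-\lambda^2$ to each pair. Eq~\ref{eq:weyl} gives the stated
bounds on the $\zeta_l$, and their number is at most half the rank of $Y$.
Exchanging $+$ with $-$ and $w$ with $1/w$ treats the zeros with $0<|w|<1$ and
gives the $\zeta'_l$. A Laurent polynomial is determined, up to a constant factor,
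by its nonzero roots and its winding number. This proves the lemma.

\subsection{Proof of (a), (b) and (c)}

For real $\phi$ we have $|1+\zeta'/z|=|1+\zeta'^*z|$. We can therefore merge the
$\zeta_l$ and the $\zeta_l'^*$ into one list for each $\omega$, and write
\begin{equation}
F=-T\sum_{\omega,\zeta}\ln|1+\zeta e^{i\phi}|+{\rm const},\qquad
I=\frac{2eT}{\hbar}\sum_{\omega,\zeta}
{\rm Im}\,\frac{\zeta e^{i\phi}}{1+\zeta e^{i\phi}} .
\label{eq:Izeta}
\end{equation}
By eq~\ref{eq:xbound}, $F_\mg$ and $I_\mg$ have the same form, with a list that
contains each $x_n$ twice. By the lemma, at each $\omega$,
\begin{equation}
\sum_\zeta\Phi(|\zeta|)\le2\sum_n\Phi(x_n)
\label{eq:major}
\end{equation}
for every power series $\Phi$ with nonnegative coefficients and $\Phi(0)=0$. The
sums in eq~\ref{eq:Izeta} converge uniformly, since $x_n=O(\omega^{-2})$.

Expanding eq~\ref{eq:Izeta} in powers of $e^{i\phi}$ gives
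\[
I^{(m)}=\frac{2eT}{\hbar}\Big|\sum_{\omega,\zeta}\zeta^m\Big|
\le\frac{4eT}{\hbar}\sum_{\omega,n}x_n^m=I^{(m)}_\mg .
\]
As $\phi$ varies, $\ln|1+\zeta e^{i\phi}|$ ranges over an interval of length
$\Phi(|\zeta|)$, with $\Phi(x)=\ln[(1+x)/(1-x)]$. Eqs~\ref{eq:major}
and~\ref{eq:x} then give
\[
\max F-\min F\le T\sum_{\omega,n}\ln\frac{d_n(0)}{d_n(\pi)}=F_\mg(\pi)-F_\mg(0).
\]
This proves (a). Summing the harmonics with $m\ge2$ gives eq~\ref{eq:rem}, if we
use $x^2/(1-x)\le[x/(1-x)^2]^2$, eq~\ref{eq:xbound} and
$\sum_\omega\omega^{-4}=1/(96T^4)$.

For (b), note that $|\zeta e^{i\phi}/(1+\zeta e^{i\phi})|\le|\zeta|/(1-|\zeta|)$.
Eqs~\ref{eq:major} and~\ref{eq:xbound} give, for every $\omega>0$,
\begin{equation}
\big|\partial_\phi\ln|\cD|\big|\le\sum_n\frac{2x_n}{1-x_n}
\le\frac{\Delta_1\Delta_2}{2\omega^2}\sum_n\tau_n(\omega).
\label{eq:term}
\end{equation}
Summing over $\omega$ and using eq~\ref{eq:R} gives eq~\ref{eq:b}.

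For (c) we treat each channel separately. Its hole block of $S$ is $s^\dagger$,
which has the same transmission eigenvalues as $s$, so subsections A to C apply
unchanged. Since $h_{21}$ has rank at most one, so does $s_{21}$. By the lemma,
$\cD\propto(1+\zeta z)(1+\zeta'/z)$ with $|\zeta|,|\zeta'|\le x$, where we now
allow zero values.

Regard $H$ as a Laurent polynomial in $z$. Because the $\hat\Delta_j$ are
Hermitian, $\sigma_2H(z)\sigma_2=-H(z^*)^\dagger$, and so $\cD(z)=\cD(z^*)^*$.
There is at most one zero on each side of the unit circle, so $\zeta$ and $\zeta'$
are real. Each contributes
\[
\frac{2eT}{\hbar}\,\frac{\zeta\sin\phi}{1+2\zeta\cos\phi+\zeta^2}
\]
to the current. This is odd in $\phi$, and for $0\le\phi\le\pi$ it is
nondecreasing in $\zeta\in(-1,1)$. Replacing $\zeta$ and $\zeta'$ by $x$, or by
$-x$, and summing over channels and $\omega$ gives eq~\ref{eq:c}.

\subsection{Proof of (d)}

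Eq~\ref{eq:term} is too weak at small $\omega$, so we treat the low energies
separately. We move the phase onto the coupling by a gauge transformation. In this
subsection $H_0$ stands for $V^{-1}H_0V$, $H=H_0+D$, and $H'=\partial_\phi H$.
Then
\[
\partial_\phi\ln|\cD|=\Tr\Big[H'\frac{H}{\omega^2+H^2}\Big],\qquad
I=-\frac{e}{2\hbar}\Tr\Big[H'\tanh\frac{H}{2T}\Big].
\]
Fix $\nu>0$. From $\tanh(E/2T)=4T\sum_\omega E/(\omega^2+E^2)$ we get
\begin{equation}
\tanh\frac{E}{2T}=\sum_\omega\frac{4TE}{\max(\omega,\nu)^2+E^2}+\chi(E),
\label{eq:split}
\end{equation}
where
\[
\chi(E)=\sum_{\omega<\nu}\frac{4TE}{\omega^2+E^2}\,\frac{\nu^2-\omega^2}{\nu^2+E^2},
\qquad\text{so that}\quad |\chi(E)|\le\frac{\nu^2}{\nu^2+E^2}.
\]
We apply eq~\ref{eq:term} at the energies $\max(\omega,\nu)$, and use
\[
T\sum_\omega\frac{1}{\max(\omega,\nu)^2}\le T\sum_\omega\frac{2}{\omega^2+\nu^2}
\le\frac1{2\nu}.
\]
The first term of eq~\ref{eq:split} thus contributes at most
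$(e/2\hbar)(\Delta^2/\nu)\sum_n\bar\tau_n$ to $|I|$.

For the second term, put $\Omega=(\nu^2+\Delta^2)^{1/2}$, $G=(\nu+iH)^{-1}$ and
$G_0=(\Omega+iH_0)^{-1}$. The bound on $\chi$ means that $\chi(H)=\nu^2GCG$ for a
contraction $C$. Hence $|\Tr H'\chi(H)|\le\nu^2\|GH'G\|_1$, where $\|\cdot\|_1$ is
the trace norm.

Let $\Gamma=\Omega/(\Omega-\Delta)=\Omega(\Omega+\Delta)/\nu^2$. Then
\[
H_0^2=(H-D)^2\le\Gamma H^2+\frac{\Gamma}{\Gamma-1}D^2\le\Gamma H^2+\Omega\Delta ,
\]
so $\Omega^2+H_0^2\le\Gamma(\nu^2+H^2)$. It follows that $G_0^{-1}G$ and
$GG_0^{-1}$ have norm at most $\sqrt\Gamma$, and that
$\|GH'G\|_1\le\Gamma\|G_0H'G_0\|_1$.

Now $G_0H'G_0=i\partial_\phi G_0$ and $G_0=(1+V^{-1}SV)/2\Omega$, with $S$ taken
at $\omega=\nu$. The derivative of $V^{-1}SV$ consists of the four transmission
blocks of $S$, each multiplied by a number of modulus $1/2$. So
$\|G_0H'G_0\|_1=\Omega^{-1}\sum_n\sqrt{\tau_n(\nu)}$. Collecting both terms,
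\begin{equation}
I_c\le\frac{e}{2\hbar}\Big[(\Omega+\Delta)\sum_n\sqrt{\bar\tau_n}
+\frac{\Delta^2}{\nu}\sum_n\bar\tau_n\Big].
\label{eq:nu}
\end{equation}
If $\bar\tau_1=0$ this gives $I_c=0$. Otherwise we take
$\nu=\Delta\bar\tau_1^{1/6}$, and use $\Omega\le\Delta+\nu^2/2\Delta$ and
$\bar\tau_n\le\sqrt{\bar\tau_1\bar\tau_n}$. This gives eq~\ref{eq:d} and completes
the proof of the theorem.

We close with the scope of these results. They are statements about mean-field
theory, with no pairing matrix element across the cut between the sides.
Eqs~\ref{eq:b} and~\ref{eq:d} bound the current through that cut for every pair
potential, so they also apply to a self-consistent one. Eq~\ref{eq:a} compares
different phases and assumes that the $\hat\Delta_j$ do not change with $\phi$. We
have not determined the best prefactor in eq~\ref{eq:d}, nor whether
time-reversal symmetry alone is enough for $I_c\le\max_\phi I_\mg$ when the
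channels are mixed.

\begin{thebibliography}{99}

\bibitem{DS} S. Datta and M. P. Samanta, \emph{Josephson Effect in
Unconventional Superconductors}, arXiv:cond-mat/9606065 (1996).

\bibitem{Harlingen} D. J. Van Harlingen, Rev. Mod. Phys. \textbf{67}, 515 (1995).

\bibitem{AB} V. Ambegaokar and A. Baratoff, Phys. Rev. Lett. \textbf{10}, 486
(1963).

\bibitem{Hu} C.-R. Hu, Phys. Rev. Lett. \textbf{72}, 1526 (1994).

\bibitem{TK} Y. Tanaka and S. Kashiwaya, Phys. Rev. B \textbf{53}, R11957 (1996);
\textbf{56}, 892 (1997).

\bibitem{BBR} Yu. S. Barash, H. Burkhardt, and D. Rainer, Phys. Rev. Lett.
\textbf{77}, 4070 (1996).

\bibitem{RB} R. A. Riedel and P. F. Bagwell, Phys. Rev. B \textbf{57}, 6084
(1998).

\bibitem{KSY} H.-J. Kwon, K. Sengupta, and V. M. Yakovenko, Eur. Phys. J. B
\textbf{37}, 349 (2004), arXiv:cond-mat/0210148, eq~19.

\bibitem{Asano} Y. Asano, Phys. Rev. B \textbf{64}, 224515 (2001).

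\bibitem{Poenicke} A. Poenicke, Yu. S. Barash, C. Bruder, and V. Istyukov, Phys.
Rev. B \textbf{59}, 7102 (1999).

\bibitem{Beenakker} C. W. J. Beenakker, Phys. Rev. Lett. \textbf{67}, 3836 (1991).

\bibitem{Akhmerov} A. R. Akhmerov, \emph{Transmission representation of the
Josephson free energy beyond the short-junction limit}, arXiv:2610.18980 (2026).

\bibitem{Davydova} M. Davydova, S. Prembabu, and L. Fu, \emph{Universal Josephson
diode effect}, arXiv:2201.00831 (2022). See also F. Dolcini, M. Houzet, and
J. S. Meyer, Phys. Rev. B \textbf{92}, 035428 (2015).

\bibitem{Kitaev} A. Yu. Kitaev, Phys.-Usp. \textbf{44} (suppl.), 131 (2001).

\bibitem{BB} P. W. Brouwer and C. W. J. Beenakker, Chaos, Solitons and Fractals
\textbf{8}, 1249 (1997), arXiv:cond-mat/9611162.

\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, New York, 1997).

\bibitem{BGK} H. Bart, I. Gohberg, and M. A. Kaashoek, \emph{Minimal Factorization
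of Matrix and Operator Functions} (Birkh\"auser, Basel, 1979).

\bibitem{Weyl} H. Weyl, Proc. Natl. Acad. Sci. USA \textbf{35}, 408 (1949).

\end{thebibliography}

\end{document}
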